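\documentclass[12pt,twoside]{article}
\usepackage{amssymb,latexsym,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\kb}{\overline{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\begin{document}
\title{\bf Products of $U$-operators and a quantitative form of the Tits-Weiss conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
{\it Let $A$ be an Albert division algebra over an arbitrary field. We prove that every norm similarity of $A$ is a scalar multiple of a product of ten $U$-operators, and of nine if $A$ is a first Tits construction. This strengthens the Tits-Weiss conjecture, proved by Thakur and by Alsaody, Chernousov and Pianzola, which asserts only that some factorization exists. We also prove that five $U$-operators suffice after a field extension of degree prime to $3$, and that four do not. Thus five is the best possible bound for the class of fields having no proper finite extension of degree prime to $3$.}
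\end{abstract}

\section{\bf Introduction}
The purpose of this paper is to count the $U$-operators needed to express a norm similarity of an Albert division algebra. Let $A$ be such an algebra over a field $k$, with norm $N$. The {\bf structure group} $Str(A)$ consists of the linear bijections $\psi$ of $A$ with $N\circ\psi=\nu(\psi)N$ for some multiplier $\nu(\psi)\in k^*$. It contains the group $C$ of scalar multiplications. It also contains the operators $U_a$ for $a\in A^*=A-\{0\}$, with $\nu(U_a)=N(a)^2$, and these generate the {\bf inner structure group} $Instr(A)$. Tits and Weiss (\cite{TW}, 37.41, 37.42 and page 418) conjectured that
$$Str(A)=C.Instr(A).$$
This equality is equivalent to a positive answer to the Kneser-Tits problem for the group of index $E^{78}_{8,2}$ attached to $A$.

\vskip1mm\noindent
{\bf Earlier work :} Thakur proved the conjecture for pure first Tits constructions in \cite{Th1}, and for all first constructions in \cite{Th2}. The general case was settled independently by Thakur \cite{Th4} and by Alsaody, Chernousov and Pianzola \cite{ACP}. Both proofs show that the structure group is $R$-trivial, and then use Gille's identification of Whitehead groups with groups of $R$-equivalence classes \cite{G}. Since the result holds over all fields, a compactness argument shows that the number of $U$-operators needed is bounded. To our knowledge, no explicit bound has been given.

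\vskip1mm\noindent
{\bf Results :} Let $w(A)$ be the least integer $m$ such that every element of $Str(A)$ is a scalar multiple of a product of $m$ $U$-operators. Since $U_1=1$, shorter products are allowed as well.

\begin{theorem}\label{main}
Let $A$ be an Albert division algebra over a field $k$ of arbitrary characteristic. Every $\psi\in Str(A)$ can be written as
$$\psi=\lambda\,U_{a_1}U_{a_2}\cdots U_{a_{10}},\qquad \lambda\in k^*,~a_i\in A^*.$$
Thus $w(A)\leq 10$. If $A$ is a first Tits construction, then $w(A)\leq 9$.
\end{theorem}

In particular every automorphism of $A$ is a product of ten $U$-operators (Corollary \ref{inner}). When field extensions of degree prime to $3$ are permitted, we find the exact bound.

\begin{theorem}\label{five}
\begin{enumerate}
\item[(i)] Let $A$ be an Albert division algebra over $k$ and $\psi\in Str(A)$. There is a finite extension $k'/k$ of degree prime to $3$ such that $\psi$ is a scalar multiple of a product of five $U$-operators of $A_{k'}$.
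\item[(ii)] Every field has an extension $k$, with an Albert division algebra $A$ over $k$ and $\psi\in Str(A)$, such that $\psi$ is not a scalar multiple of a product of four $U$-operators of $A_{k'}$ for any finite extension $k'/k$ of degree prime to $3$.
\end{enumerate}
\end{theorem}

So the largest value of $w(A)$ lies between $5$ and $10$. It equals $5$ if we consider only fields without proper finite extensions of degree prime to $3$ (Corollary \ref{special}). We have not been able to decide whether $w(A)\leq 5$ over every field.

\vskip1mm\noindent
{\bf The method :} We work with the involutions $x\mapsto U_a(x^{-1})$, which we call symmetries. They play the role of the reflections in the theorem of Cartan and Dieudonn\'e. Fix a cyclic cubic subfield $E$ and a general similarity $\psi$. One symmetry, found by solving $24$ linear equations in $27$ unknowns, carries $\psi(E)$ into a $9$-dimensional subalgebra containing $E$. Four more carry it back to $E$, with a twist by a generator of the Galois group. What is left stabilizes a $9$-dimensional subalgebra of an isotope, and Springer's theorem on quadratic forms lets us write it as a product of five symmetries. No use is made of $R$-equivalence or of the known cases of the conjecture.

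Two ingredients are due to Thakur: the existence of a cyclic cubic subfield in some isotope \cite{Th3}, and the device of producing a stable $9$-dimensional subalgebra from a Galois twist (\cite{Th1}, Theorem 5.3). The idea of moving a cubic subfield inside a $9$-dimensional subalgebra appears in \cite{Th1}, and for similarities in \cite{Th4}, where it rests on a Skolem-Noether theorem of Garibaldi and Petersson \cite{GP}. Our lower bound uses theorems of Merkurjev \cite{Me} and Karpenko \cite{Ka}.

\vskip1mm\noindent
{\bf Structure of the paper :} Section 2 collects the facts that we need and reduces the upper bounds to characteristic zero. Section 3 contains the factorizations attached to a $9$-dimensional subalgebra, and Section 4 the two results on cyclic subfields. The upper bounds are proved in Section 5 and the lower bound in Section 6.

\section{\bf Albert algebras}
General references are \cite{J}, (\cite{KMRT}, Chapter IX) and \cite{GPR}. Let $A$ be an Albert algebra over an infinite field $k$. (There are no Albert division algebras over finite fields.) We write $N$, $\#$ and $T$ for the norm, the adjoint and the bilinear trace, and put
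$$a\times b=(a+b)^{\#}-a^{\#}-b^{\#},\qquad U_a(x)=T(a,x)a-a^{\#}\times x,$$
and $U_{a,b}=U_{a+b}-U_a-U_b$. For $\psi\in Str(A)$, let $\psi^*$ be its transpose with respect to $T$, and let $\psi^{\vee}=(\psi^*)^{-1}$. Then $\psi\mapsto\psi^{\vee}$ is an automorphism of the algebraic group ${\bf Str}(A)$, we have $U_a^{\vee}=U_a^{-1}=U_{a^{-1}}$, and
\begin{equation}\label{basic}
U_{\psi(a)}=\psi U_a\psi^*,\quad \psi(a)^{-1}=\psi^{\vee}(a^{-1}),\quad \psi(a)\times\psi(b)=\nu(\psi)\psi^{\vee}(a\times b).
\end{equation}
A norm similarity $\theta$ between two Albert algebras is an isotopy. In particular
\begin{equation}\label{isotopy}
\theta(U_a(x^{-1}))=U_{\theta(a)}(\theta(x)^{-1}),
\end{equation}
and $\theta$ is an isomorphism if $\theta(1)=1$. Each invertible $c\in A$ is the identity element of an isotope of $A$, which has the same underlying space and has norm $N(c)^{-1}N$.

\vskip1mm\noindent
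{\bf Tits constructions :} We denote reduced norms and traces by $n$ and $t$. For a central simple algebra $D$ of degree $3$ and $\mu\in k^*$, the first construction $J(D,\mu)=D\oplus D\oplus D$ has identity $(1,0,0)$ and norm $n(x)+\mu n(y)+\mu^{-1}n(z)-t(xyz)$. One has (see \cite{Th1}, Section 5)
\begin{equation}\label{firstU}
\begin{split}
U_{(a,0,0)}(x,y,z)&=(axa,\ a^{\#}y,\ za^{\#}),\\
U_{(0,a,0)}(x,y,z)&=(\mu ya^{\#},\ aza,\ \mu a^{\#}x),\\
U_{(0,0,a)}(x,y,z)&=(\mu^{-1}a^{\#}z,\ \mu^{-1}xa^{\#},\ aya).
\end{split}
\end{equation}
Let $K$ be a quadratic \'etale $k$-algebra, {\it possibly} $k\times k$, with conjugation $\kappa\mapsto\overline{\kappa}$. Let $B$ be an Azumaya $K$-algebra of degree $3$ with a unitary involution $\sigma$, and let $\HH(B,\sigma)$ be the Jordan algebra of symmetric elements. For $u\in\HH(B,\sigma)$ and $\mu\in K^*$ with $n(u)=\mu\overline{\mu}$, the second construction $J(B,\sigma,u,\mu)=\HH(B,\sigma)\oplus B$ has identity $(1,0)$ and norm
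\begin{equation}\label{secondN}
N(a,b)=n(a)+\mu n(b)+\overline{\mu}\,\overline{n(b)}-t(abu\sigma(b)).
\end{equation}
Here $U_{(a,0)}(x,y)=(axa,a^{\#}y)$. Every Albert algebra has this form, and it is a division algebra exactly when $\mu\notin n(B^*)$. If $\mu$ becomes a reduced norm over an extension of degree $m$, then both $\mu^m$ and $\mu^3$ lie in $n(B^*)$. Hence an Albert division algebra remains a division algebra over finite extensions of degree prime to $3$.

\vskip1mm\noindent
{\bf Subalgebras :} Let $A$ be a division algebra and $char(k)=0$. We will use the following known facts.
\begin{enumerate}
\item[(A1)] A subalgebra of $A$ has dimension $1$, $3$, $9$ or $27$. An element outside $k$ generates a cubic subfield, and two elements generate a subalgebra of dimension at most $9$ (\cite{J}, Chapter IX).
\item[(A2)] If $S$ is a $9$-dimensional subalgebra, we can write $A=J(B,\sigma,u,\mu)$ with first summand $S=\HH(B,\sigma)$. Either $K$ is a field and $B$ is a division algebra, or $K=k\times k$ and $B=D\times D^{op}$ with the exchange involution, $D$ being a division algebra (\cite{KMRT}, Section 39).
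\item[(A3)] The norm similarities of $S$ are the maps $a\mapsto\lambda pa\sigma(p)$ with $\lambda\in k^*$, $p\in B^*$ (see \cite{ACP}, 4.1). The automorphisms of $A$ fixing $S$ pointwise are the maps $(a,b)\mapsto(a,br^{-1})$ with $ru\sigma(r)=u$ and $n(r)=1$ (\cite{KMRT}, 39.B).
\item[(A4)] Every automorphism of $A$ fixes a cubic subfield pointwise (\cite{Th1}, Corollary 4.2).
\item[(A5)] Some isotope of $A$ contains a cyclic cubic subfield \cite{Th3}.
\item[(A6)] Suppose $J(B,\sigma,1,\mu)$ is isotopic to a first construction, $K$ is a field, and $B_L$ is split for a cubic extension $L/k$. Then $\sigma_L$ is adjoint to an isotropic hermitian form. Indeed the invariant $f_3$ of this Albert algebra vanishes, and it is given by the $3$-fold Pfister form of $\sigma$; so $\sigma$ is distinguished (\cite{HKRT}; \cite{KMRT}, Sections 19 and 40).
\end{enumerate}

\vskip1mm\noindent
{\bf Symmetries :} Let $A$ be a division algebra. The group $G=Str(A)/C$ acts faithfully on $\PP=A^*/k^*$. We use the same letter for a similarity and its class in $G$, and for a vector and its class in $\PP$. Let $j$ be the permutation $x\mapsto x^{-1}$ of $\PP$. It does not lie in $G$, because inversion in a cubic field does not preserve collinearity. By (\ref{basic}) we have $j\psi j=\psi^{\vee}$. So $\Gamma=G\cup Gj$ is a group in which $G$ has index $2$.

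\begin{definition}
For $a\in A^*$, the {\bf symmetry} at $a$ is the involution $s_a=U_aj\in Gj$. We write $\Sigma^m$ for the set of products of exactly $m$ symmetries.
\end{definition}

Since $s_{a_1}s_{a_2^{-1}}=U_{a_1}U_{a_2}$, we have
\begin{equation}\label{dictionary}
\psi\mbox{ is a scalar multiple of a product of }m\ U\mbox{-operators}\iff\psi j^m\in\Sigma^m.
\end{equation}
By (\ref{isotopy}), a norm similarity $\theta:A\rightarrow A'$ satisfies $\theta s_a\theta^{-1}=s_{\theta(a)}$. Thus it identifies the sets $G$, $Gj$ and $\Sigma^m$ of the two algebras. In particular these sets do not change when we pass to an isotope, although the element $j=s_1$ does.

\vskip1mm\noindent
{\bf Reduction to characteristic zero :} The next lemma also allows us to assume that $\psi$ is in general position.

\begin{lemma}\label{lift}
Let $A$ be an Albert division algebra over any field $k$ and let $\psi\in Str(A)$. There are a field $F$ of characteristic $0$, an Albert division algebra $\widetilde{A}$ over $F$, which is a first construction if $A$ is, and a Zariski dense subset $\Psi\subset Str(\widetilde{A})$ with the following property. If some element of $\Psi$ is a scalar multiple of a product of $m$ $U$-operators over a finite extension $F'/F$ of degree prime to $3$, then so is $\psi$ over an extension $k'/k$ whose degree divides $[F':F]$.
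\end{lemma}
\begin{proof}
Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $F$ of characteristic $0$. Lift $A$ to an Albert algebra $\mathcal{A}$ over $R$. This is possible because the automorphism group scheme of the split Albert algebra is smooth; for $A=J(D,\mu)$ we simply lift $D$ and $\mu$. Put $\widetilde{A}=\mathcal{A}_F$. Its norm is anisotropic, since the reduction of the norm is.

The group scheme ${\bf Str}(\mathcal{A})$ is an extension of $\mathbb{G}_m$ by a semisimple group scheme of type $E_6$ (see \cite{GPR}), so it is smooth with connected fibres. By Hensel's lemma, the set $\Psi$ of lifts of $\psi$ to ${\bf Str}(\mathcal{A})(R)$ is nonempty. It is open in ${\bf Str}(\mathcal{A})(F)$ for the valuation topology, and hence Zariski dense.

Let $R'$ be the valuation ring of $F'$ and $k'$ its residue field. Then $[k':k]$ divides $[F':F]$, so $A_{k'}$ is a division algebra. Suppose that $\widetilde{\psi}=\lambda U_{a_1}\cdots U_{a_m}$ over $F'$, with $\widetilde{\psi}\in\Psi$. After scaling, each $a_i$ lies in $\mathcal{A}_{R'}$ and has nonzero image in $A_{k'}$. Then $U_{a_i}\in GL(\mathcal{A}_{R'})$, so $\lambda$ is a unit. Now reduce the equation modulo the maximal ideal of $R'$.
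\end{proof}

\section{\bf Similarities stabilizing a $9$-dimensional subalgebra}
In this section and the next, $char(k)=0$ and $A$ is an Albert division algebra. Here we fix a $9$-dimensional subalgebra $S$ and write $A=J(B,\sigma,u,\mu)$ as in (A2). Fix $\iota\in K^*$ with $\overline{\iota}=-\iota$. Then $B=S\oplus\iota S$. For $\kappa\in K$ we put ${\rm Im}\,\kappa=(\kappa-\overline{\kappa})/2\iota\in k$.

\vskip1mm\noindent
{\bf Some similarities of second constructions :} Let $p,r\in B^*$ satisfy $ru\sigma(r)=u$ and $n(r)=\overline{n(p)}/n(p)$. By (\ref{secondN}), the map
$$[p,r]:(a,b)\mapsto(pa\sigma(p),\ \sigma(p)^{\#}br^{-1})$$
is a similarity with multiplier $n(p)\overline{n(p)}$. These maps occur in \cite{Th2}. We have $[p,r][p',r']=[pp',rr']$, and $U_a=[a,1]$ for $a\in S^*$.

\begin{definition}
An element $p\in B^*$ is {\bf isotropic} if there are a cyclic cubic extension $L/k$ and a nonzero $z\in B_L$ with $\sigma(z)pz=0$.
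\end{definition}

If $p$ is isotropic, then so is $p^{-1}$, since $\sigma(pz)p^{-1}(pz)=\sigma(\sigma(z)pz)=0$.

\vskip1mm\noindent
{\bf Normalization :} Let $\tau(x)=u\sigma(x)u^{-1}$. By (\ref{secondN}), the map $(a,b)\mapsto(ua,\mu b)$ is a norm similarity from $A$ to $J(B,\tau,1,\overline{\mu}/\mu)$, with multiplier $n(u)$. It carries $S$ to $\HH(B,\tau)$. It transforms the map $a\mapsto pa^{-1}\sigma(p)$ into the map $a\mapsto p'a^{-1}\tau(p')$, where $p'=up$. Since $\tau(z)p'z=u\sigma(z)pz$, the element $p'$ is isotropic for $\tau$ if $p$ is isotropic for $\sigma$. This will let us assume that $u=1$.

\vskip1mm
Part (i) of the following lemma is a version of the classical fact that a complex matrix similar to its adjoint is a product of two hermitian matrices.

\begin{lemma}\label{two}
\begin{enumerate}
\item[(i)] If the reduced characteristic polynomial of $W\in B^*$ has coefficients in $k$, then $[W,1]\in\Sigma^2$.
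\item[(ii)] Let $\gamma\in Str(A)$. Suppose that over $\kb$ it is a scalar multiple of $U_{x_1}\cdots U_{x_m}$ with $x_i\in S_{\kb}$. Suppose also that, for some identification of $S_{\kb}$ with the Jordan algebra $M_3(\kb)_+$, the matrices $x_1\cdots x_m$ and $x_m\cdots x_1$ have the same characteristic polynomial. Then $\gamma\in\Sigma^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The elements $W$ and $\sigma(W)$ have the same reduced characteristic polynomial. As $B$ is a product of division algebras, they are conjugate, by the Skolem-Noether theorem. So the $K$-module $\{a\in B~|~Wa=a\sigma(W)\}$ is nonzero. It is stable under $\sigma$, and therefore contains an element $a\in S^*$. Then $Wa\in S^*$ and $[W,1]=U_{Wa}U_{a^{-1}}$.

(ii) The given identification extends to an identification of $B\otimes_k\kb$ with $M_3(\kb)\times M_3(\kb)^{op}$, in which $S_{\kb}$ is the diagonal. The product of the $x_i$ in this algebra is $W_0=(x_1\cdots x_m,\ x_m\cdots x_1)$. Its reduced characteristic polynomial has coefficients in $\kb\subset K\otimes\kb$, and $\gamma$ is a scalar multiple of $[W_0,1]$.

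If a map $[V,1]$ is scalar, its second component shows that $V\in K\otimes\kb$. Comparing the two components then gives $V\overline{V}=\overline{V}^2$, so $V\in\kb$. Since $\gamma$ is defined over $k$, it follows that the line $\kb W_0$ is stable under $Gal(\kb/k)$. This line is thus spanned by some $W\in B^*$. Now $\gamma=[W,1]$ in $G$, and (i) applies.
\end{proof}

The following computation is the source of all our short factorizations.

\begin{proposition}\label{three}
Assume $u=1$. Let $M\subset S$ be a cubic subfield. Let $f=\alpha+\iota\beta\in B^*$, where $\alpha,\beta\in M$ and $1,\alpha,\beta$ are linearly dependent over $k$. Put $r=\sigma(f)f^{-1}$. Then $[yf\sigma(y),r]j\in\Sigma^3$ for every $y\in B^*$.
\end{proposition}
\begin{proof}
Since $f$ commutes with $\sigma(f)$, we have $r\sigma(r)=1$, and the map in question is defined. The map $\theta(a,b)=(ya\sigma(y),\sigma(y)^{\#}b)$ is a norm similarity from $A'=J(B,\sigma,1,\mu\overline{n(y)}/n(y))$ to $A$. It transforms $[f,r]$ into $[yfy^{-1},r]$, and the inversion of $A'$ into $s_{\theta(1)}=[y\sigma(y),1]j$. So it transforms $[f,r]j$ into $[yf\sigma(y),r]j$. Replacing $A$ by $A'$, we may assume $y=1$.

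Let $v=(0,1)\in A$. We will prove that $[f,r]U_v\in\Sigma^2$, which suffices by (\ref{dictionary}). Choose a $k$-algebra homomorphism $K\rightarrow\kb$ and an isomorphism $B\otimes_K\kb\simeq M_3(\kb)$ under which $M$ becomes diagonal. Write $b^{\circ}$ for the image of $b\in B$, and write $\mu$ also for the image of $\mu$. Comparing norms, we see that $(a,b)\mapsto(a^{\circ},b^{\circ},\sigma(b)^{\circ})$ extends to an isomorphism $A_{\kb}\simeq J(M_3(\kb),\mu)$. Put
$$\phi=f^{\circ}=Diag(f_i),\qquad g=\sigma(f)^{\circ}=Diag(g_i),\qquad c=g\phi^{-1}=Diag(c_i).$$
Then $v=(0,1,1)$, and $[f,r]$ becomes the map
$$(a_0,a_1,a_2)\mapsto(\phi a_0g,\ g^{\#}a_1c^{-1},\ ca_2\phi^{\#}).$$
Let $x_1=(g,0,0)$, $x_2=(0,0,1)$ and $x_3=(0,c,0)$. By (\ref{firstU}),
$$U_{x_1}U_{x_2}U_{x_3}(a_0,a_1,a_2)=(gc^{\#}a_0g,\ g^{\#}a_1c^{\#},\ ca_2cg^{\#}).$$
Since $gc^{\#}=n(c)\phi$, $c^{\#}=n(c)c^{-1}$ and $cg^{\#}=n(c)\phi^{\#}$, we get
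$$U_{x_1}U_{x_2}U_{x_3}U_v=n(c)\,[f,r]U_v.$$

The subspace $S'=M\oplus MK$ of $A$ becomes the set of triples of diagonal matrices over $\kb$. So $S'$ is a $9$-dimensional subalgebra of $A$, and $S'_{\kb}$ contains $x_1,x_2,x_3,v$. We apply Lemma \ref{two}(ii) with $S'$ in place of $S$.

Choose $\zeta\in\kb$ with $\zeta^3=\mu$, and read indices modulo $3$. Send the triple $(Diag(\xi_i),Diag(\eta_i),Diag(\omega_i))$ to the matrix $Z$ with
$$Z_{ii}=\xi_i,\qquad Z_{i+1,i+2}=\zeta\eta_i,\qquad Z_{i+2,i+1}=\zeta^{-1}\omega_i.$$
Then $\det Z=\prod\xi_i+\mu\prod\eta_i+\mu^{-1}\prod\omega_i-\sum\xi_i\eta_i\omega_i$. So this map preserves norm and identity, and identifies $S'_{\kb}$ with $M_3(\kb)_+$. Multiplying matrices, we find
$$W_1:=x_1x_2x_3=Diag(g_ic_{i+1}),\qquad W_2:=x_3x_2x_1=Diag(g_ic_{i+2}).$$
The diagonal entries of $v$ are $0$, and those of $v^{\#}$ are $-1$. We have $\det W_1=\det W_2$. Thus $W_1v$ and $vW_2$ have the same determinant, and both have trace $0$. The remaining coefficients of their characteristic polynomials are $t((W_1v)^{\#})=-t(W_1^{\#})$ and $t((vW_2)^{\#})=-t(W_2^{\#})$. These agree if $t(W_1^{-1})=t(W_2^{-1})$. Now
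$$n(g)\bigl(t(W_1^{-1})-t(W_2^{-1})\bigr)=\sum_i(f_{i+1}g_{i+2}-f_{i+2}g_{i+1})=\det\begin{pmatrix}1&1&1\\ f_1&f_2&f_3\\ g_1&g_2&g_3\end{pmatrix},$$
and this vanishes because $1,\alpha,\beta$ are linearly dependent.
\end{proof}

Any $f\in B^*$ with $f+\sigma(f)\in k$ satisfies the hypothesis of the proposition. Indeed $\alpha\in k$, and we can take for $M$ any cubic subfield of $S$ containing $\beta$.

\begin{corollary}\label{four}
\begin{enumerate}
\item[(i)] Every norm similarity of $S$ agrees on $S^*/k^*$ with an element of $\Sigma^4$.
\item[(ii)] If $u=1$ and $\psi\in Str(A)$ acts on $S$ by $a\mapsto pa\sigma(p)$, then $\psi=[p,r]$ for some $r$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume $u=1$ in (i) as well. By (A3) it suffices to treat the similarity $a\mapsto pa\sigma(p)$. The linear map $S\rightarrow S/k$ given by $d\mapsto pd+d\sigma(p)$ has a nonzero element $d$ in its kernel. Put $f=pd$ and $r_0=\sigma(f)f^{-1}$. Then $f+\sigma(f)\in k$, so $[f,r_0]$ is a scalar multiple of a product of three $U$-operators. Hence $[p,r_0]=[f,r_0]U_{d^{-1}}\in\Sigma^4$, which proves (i). In (ii), the similarity $[p,r_0]^{-1}\psi$ fixes $S$ pointwise. It is therefore an automorphism, of the form $[1,r_1]$ by (A3).
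\end{proof}

\begin{corollary}\label{firstthree}
Assume that $A$ is isotopic to a first Tits construction, and let $p\in B^*$ be isotropic. Then there is $\delta\in\Sigma^3$ with $\delta(a)=pa^{-1}\sigma(p)$ in $\PP$ for all $a\in S^*$.
\end{corollary}
\begin{proof}
We may assume $u=1$. Replacing $p$ by $\iota p$ if necessary, we may also assume that $a_0=p+\sigma(p)$ is nonzero. We claim that $n(a_0)a_0=y\sigma(y)$ for some $y\in B^*$. This is clear if $K=k\times k$.

Suppose $K$ is a field, and let $\sigma(z)pz=0$ with $0\neq z\in B_L$. Then $B_L$ is split and $\sigma(z)a_0z=0$. Consider the hermitian forms $\langle1\rangle$ and $\langle n(a_0)a_0\rangle$ over $(B,\sigma)$. Over $L$ they correspond, by Morita equivalence, to ternary hermitian forms over $KL$. The first is isotropic by (A6), and we have just seen that the second is isotropic. Their determinants differ by $n(a_0)^4$, which is a norm from $KL$. So they are isometric over $L$. By the theorem of Bayer-Fluckiger and Lenstra \cite{BL}, hermitian forms that become isometric over an extension of odd degree are isometric. The claim follows.

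Now $f=y^{-1}p\sigma(y)^{-1}$ satisfies $f+\sigma(f)\in k$. By Proposition \ref{three} we can take $\delta=[p,\sigma(f)f^{-1}]j$.
\end{proof}

The last two corollaries prescribe an element of $\Gamma$ only on $S$. In the next result the element is prescribed on all of $A$.

\begin{theorem}\label{planefive}
Let $h\in Gj$ and $p\in B^*$ satisfy $h(a)=pa^{-1}\sigma(p)$ in $\PP$ for all $a\in S^*$. If $p$ is isotropic, or if $K=k\times k$, then $h\in\Sigma^5$.
\end{theorem}
\begin{proof}
We may assume $u=1$. By Corollary \ref{four}(ii), $h=[p,r]j$ with $r\sigma(r)=1$. Since $r$ commutes with $\sigma(r)$, its two components in $B=S\oplus\iota S$ commute. So $r\in MK$ for a cubic subfield $M\subset S$. By Hilbert's Theorem 90 there is $f_0=\alpha+\iota\beta\in(MK)^*$, with $\alpha,\beta\in M$, such that $r=\sigma(f_0)f_0^{-1}$.

We first find $y\in B^*$ such that
\begin{equation}\label{choosey}
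{\rm Im}\;t\bigl(mf_0\,\sigma(y)p^{-1}y\bigr)=0\qquad\mbox{for all }m\in M.
\end{equation}
For $y\in B$, the left side is a $k$-linear form in $m$. So it equals $T_{M/k}(mQ(y))$ for a unique $Q(y)\in M$. If $K=k\times k$, take $y=(1,y_2)\in D\times D^{op}$. Then $y_2\mapsto Q(y)$ is a linear map from a space of dimension $9$ to one of dimension $3$, and any nonzero $y_2$ in its kernel will do.

Suppose $K$ is a field. View $B$ as a vector space over $M$ by right multiplication. The elements of $M$ are symmetric and commute with $f_0$, so $Q$ is a quadratic form over $M$. As $p^{-1}$ is isotropic, $Q$ vanishes at a nonzero vector of $B_L=B\otimes_M(M\otimes_kL)$, for some cyclic cubic extension $L/k$. The algebra $M\otimes_kL$ is either a cubic field extension of $M$ or a product of three copies of $M$. By Springer's theorem on extensions of odd degree, $Q$ is isotropic over $M$. A nonzero isotropic vector $y$ is invertible, since $B$ is a division algebra. This proves (\ref{choosey}).

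Let $\Pi\subset M$ be a $2$-dimensional subspace containing $\alpha$ and $\beta$. The linear form
$$x\mapsto{\rm Im}\;t\bigl(y^{-1}p\sigma(y)^{-1}f_0^{-1}x\bigr)$$
vanishes at some nonzero element of $\Pi$, which we write as $m^{-1}$. Put
$$f=f_0m,\qquad W=p\,(yf\sigma(y))^{-1}.$$
Then $\sigma(f)f^{-1}=r$. Moreover $1,\alpha m,\beta m$ lie in $\Pi m$, so they are linearly dependent. By Proposition \ref{three}, $[yf\sigma(y),r]j\in\Sigma^3$.

The choice of $m$ gives $t(W)\in k$, and (\ref{choosey}) gives $t(W^{-1})\in k$. Also $n(W)\in k$, because $\overline{n(p)}/n(p)=n(r)=\overline{n(f)}/n(f)$. Hence the reduced characteristic polynomial of $W$ has coefficients in $k$, and $[W,1]\in\Sigma^2$ by Lemma \ref{two}(i). Therefore
$$h=[W,1]\,[yf\sigma(y),r]j\in\Sigma^5.$$
\end{proof}

\section{\bf Cyclic cubic subfields}
Let $E\subset A$ be a cyclic cubic subfield and let $\rho$ be a generator of $Gal(E/k)$. Let $L$ be a copy of $E$, used as a field of scalars. Then $E_L=Le_1\oplus Le_2\oplus Le_3$ for orthogonal idempotents $e_i$. We number them modulo $3$ so that the $L$-linear extension of $\rho$ sends $e_i$ to $e_{i+1}$. The group $Gal(L/k)$ also permutes the $e_i$ cyclically.

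The stable subalgebra in the following proof is obtained as in (\cite{Th1}, Theorem 5.3).

\begin{proposition}\label{twist}
Let $h\in Gj$ and $c\in E^*$ satisfy $h(x)=c\rho(x)^{-1}$ in $\PP$ for all $x\in E^*$. Then $h\in\Sigma^5$.
\end{proposition}
\begin{proof}
Put $x_0=\rho(c)^{-1}$. Then $c\rho(x_0)^{-1}=N(c)x_0$, so $h(xx_0)=\rho(x)^{-1}x_0$ in $\PP$. The map $x\mapsto xx_0$ is an isomorphism of $E$ onto a subfield of the isotope with identity $x_0$. Passing to this isotope, we may assume $c=1$.

Now $hj\in G$ fixes the point $1$ of $\PP$, so it is represented by an automorphism $\phi$ of $A$. We have $\phi|_E=\rho$. By (A4), $\phi$ fixes a cubic subfield $E'$ pointwise, and clearly $E'\neq E$. The subalgebra $S=\HH(B,\sigma)$ generated by $E$ and $E'$ has dimension $9$ by (A1), and it is stable under $\phi$. By (A3) and the equation $\phi(1)=1$, there are $\lambda\in k^*$ and $p\in B^*$ with
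$$\phi(a)=\lambda pa\sigma(p)=pap^{-1}\qquad(a\in S).$$
Then $pe_1=e_2p$, so $\sigma(e_1)pe_1=e_1e_2p=0$. Thus $p$ is isotropic, and Theorem \ref{planefive} applies to $h=\phi j$.
\end{proof}

Our next task is to bring a general similarity into this position at small cost. The key observation is that a certain incidence condition on $U_d$, apparently quadratic in $d$, follows from linear equations.

\begin{lemma}\label{linear}
Let $e,\ell\in A_{\kb}$ satisfy $e^{\#}=\ell^{\#}=0$ and $e\times\ell\neq0$. Then $U_{e,\ell}$ has rank $8$, and $U_d(\ell)\in e\times A_{\kb}$ for every $d$ in its kernel.
\end{lemma}
\begin{proof}
By (\ref{basic}), the assertions are unchanged when $(e,\ell,d)$ is replaced by $(\psi(e),\psi(\ell),\psi^{\vee}(d))$ with $\psi\in Str(A_{\kb})$. The lines spanned by $e$ and $\ell$ belong to the closed orbit in the projective space of $A_{\kb}$. By the Bruhat decomposition, they can be moved simultaneously to two of the $27$ weight lines of a maximal torus. The Weyl group of $E_6$ is transitive on the ordered pairs of weight lines with nonzero cross product (these correspond to the pairs of meeting lines on a cubic surface). So we may assume $e=e_1$ and $\ell=e_2$.

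View $A_{\kb}$ as the algebra of hermitian $3\times3$ octonion matrices, with diagonal idempotents $e_i$. Then $U_{e_1,e_2}$ is the projection on the $8$-dimensional Peirce space in position $(1,2)$, and $e_1\times A_{\kb}$ consists of the matrices whose first row is zero. The $(i,l)$ entry of $U_d(e_2)$ is $d_{i2}d_{2l}$. So its first row vanishes if $d_{12}=0$.
\end{proof}

\begin{proposition}\label{move}
Let $\chi\in Str(A)$ satisfy $\chi(e_{i+1})\times e_i\neq0$ for all $i$. Then there are $d\in A^*$, a $9$-dimensional subalgebra $S=\HH(B,\sigma)$ containing $E$, an isotropic $q\in B^*$, and $c\in E^*$ such that
$$U_d\,\chi(\rho(x))=q\,cx\,\sigma(q)\qquad\mbox{for all }x\in E.$$
\end{proposition}
\begin{proof}
Put $\ell_i=\chi(e_{i+1})$. By Lemma \ref{linear}, the kernel of $U_{e_i,\ell_i}$ has codimension $8$ in $A_L$. The group $Gal(L/k)$ permutes these three kernels. So their intersection is defined over $k$ and has dimension at least $27-24=3$. Choose $d\in A^*$ in it, and define $\varphi:E\rightarrow A$ by $\varphi(x)=U_d\chi(\rho(x))$. In terms of the Peirce decomposition of $A_L$, Lemma \ref{linear} says that
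\begin{equation}\label{inscribed}
\varphi(e_i)\in Le_{i+1}\oplus Le_{i+2}\oplus(A_L)_{i+1,i+2}.
\end{equation}

By (A1) there is a $9$-dimensional subalgebra $S=\HH(B,\sigma)$ containing $E$ and the element $y=\varphi(1)=\sum\varphi(e_i)$. Since $S_L$ contains the $e_i$, it contains the Peirce components of $y$. By (\ref{inscribed}), $\varphi(e_i)$ differs from the $(i+1,i+2)$ component of $y$ by an element of $E_L$. Hence $\varphi(E)\subset S$.

The next step is a case of the Skolem-Noether theorem in \cite{GP}; we include the short argument. All products are now taken in $B$. Formula (\ref{isotopy}) for the similarity $U_d\chi$ gives $\varphi(x^2)=\varphi(x)y^{-1}\varphi(x)$. So the linear map $x\mapsto\varphi(x)y^{-1}$ from $E$ to $B$ preserves $1$ and squares. It therefore preserves all powers. As $E$ is generated by one element, this map is an algebra homomorphism. By the classical Skolem-Noether theorem, it has the form $x\mapsto qxq^{-1}$ with $q\in B^*$. Hence
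$$\varphi(x)=q\,xc\,\sigma(q),\qquad\mbox{where }c=q^{-1}y\sigma(q)^{-1}\in S^*.$$
Since $xc$ is symmetric for all $x\in E$, the element $c$ centralizes $E$. Thus $c\in EK\cap S=E$.

Finally, (\ref{inscribed}) gives $\varphi(e_1)=(1-e_1)\varphi(e_1)(1-e_1)$. So $e_1\varphi(e_1)=0$, that is, $e_1qe_1c\sigma(q)=0$. Therefore $e_1qe_1=0$, and $q$ is isotropic.
\end{proof}

\section{\bf The Tits-Weiss conjecture with a bound}
\noindent
{\bf Proof of Theorem \ref{main} :} By Lemma \ref{lift}, with $F'=F$, we may assume $char(k)=0$, and it suffices to factor the elements of a nonempty Zariski open subset of ${\bf Str}(A)$. By (\ref{dictionary}), we must show that a general element of $G$ lies in $\Sigma^{10}$ and, for a first construction, that a general element of $Gj$ lies in $\Sigma^9$. These conclusions are unaffected by passing to an isotope. So by (A5) we may assume that $A$ contains a cyclic cubic subfield $E$, the hypothesis in the second case now being that $A$ is isotopic to a first construction.

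With the notation of Section 4, the conditions $\psi^{\vee}(e_{i+1})\times e_i\neq0$ define an open subset of ${\bf Str}(A)$, which contains the identity. Let $\psi\in Str(A)$ lie in this subset. Proposition \ref{move}, applied to $\chi=\psi^{\vee}$, gives $d$, $S$, $q$ and $c$ with
$$U_d\psi^{\vee}(x)=q\,c\rho^{-1}(x)\,\sigma(q)\qquad(x\in E).$$
Note that $s_d\psi=U_d\psi^{\vee}j$.

By Corollary \ref{four}(i), there is $\delta\in\Sigma^4$ with $\delta(a)=qa\sigma(q)$ for $a\in S^*$. The element $h=\delta^{-1}s_d\psi$ lies in $Gj$, and $h(x)=c\,(\rho^{-1}(x))^{-1}$ for $x\in E^*$. Proposition \ref{twist}, for the generator $\rho^{-1}$, gives $h\in\Sigma^5$. Hence
$$\psi=s_d\,\delta\,h\in\Sigma^{1+4+5}=\Sigma^{10}.$$

Suppose now that $A$ is isotopic to a first construction. Since $q$ is isotropic, Corollary \ref{firstthree} gives $\delta'\in\Sigma^3$ with $\delta'(a)=qa^{-1}\sigma(q)$ for $a\in S^*$. The element $h'=\delta'^{-1}s_d\psi j$ lies in $Gj$, and $h'(x)=c^{-1}(\rho^{-1}(x))^{-1}$ for $x\in E^*$. Again $h'\in\Sigma^5$, so
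$$\psi j=s_d\,\delta'\,h'\in\Sigma^{1+3+5}=\Sigma^9.$$
This proves the theorem.\hfill$\Box$

\begin{corollary}\label{inner}
Let $A$ be an Albert division algebra over any field. Every similarity of $A$ whose multiplier is a square is a product of ten $U$-operators, and of nine if $A$ is a first construction. This applies to all automorphisms of $A$ and to all elements of $Instr(A)$.
\end{corollary}
\begin{proof}
The multiplier of $\lambda U_{a_1}\cdots U_{a_m}$ is $\lambda^3$ times a square. If it is a square, then $\lambda=\kappa^2$ with $\kappa\in k^*$, and $\lambda U_{a_1}=U_{\kappa a_1}$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{five}(i) :} By Lemma \ref{lift} we may assume $char(k)=0$. Replace $k$ by the fixed field of a Sylow pro-$3$ subgroup of $Gal(\kb/k)$. Then $A$ is still a division algebra, and any factorization over the new field is defined over a finite extension of the old one of degree prime to $3$. So we assume that $Gal(\kb/k)$ is a pro-$3$ group, and show that every $h=\psi j\in Gj$ lies in $\Sigma^5$.

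We claim that $h$ has a fixed point in $\PP$. The operator $\psi-\psi^*$ is skew for $T$, and $A$ has odd dimension. So there is $y\neq0$ with $\psi(y)=\psi^*(y)$. Then $h^2=\psi\psi^{\vee}$ fixes $\psi^*(y)$. Pass to the isotope having this vector as its identity, and write $h=\psi j$ with respect to the new inversion. Put $a=\psi(1)$. Then $\psi(a^{-1})=\lambda\in k^*$, since $h^2(1)=1$.

If $a\in k$, the claim holds. Otherwise $k(a)$ is a cubic field without quadratic extensions, so $a=b^2$ with $b\in k(a)$. The similarity $\chi=U_b^{-1}\psi$ fixes $1$, so it is an automorphism, and $\chi(a^{-1})=\lambda a^{-1}$. Hence $\chi$ stabilizes $k(a)$ and $(\chi(b)/b)^2\in k$. As $k(a)$ has odd degree, $\chi(b)\in k^*b$. Therefore $h(b)=U_b\chi(b^{-1})=b$ in $\PP$, proving the claim.

Passing to another isotope, we may now assume $h=\phi j$ with $\phi\in Aut(A)$. The group ${\bf Aut}(A)$ is anisotropic of type $F_4$ and $char(k)=0$. So $\phi$ is semisimple and lies in a maximal $k$-torus ${\bf T}$. The long roots of ${\bf T}$ form a system of type $D_4$, which has $16$ subsystems of type $A_2$. The pro-$3$ group $Gal(\kb/k)$ stabilizes one of them. The corresponding subgroup ${\bf H}$ of type $A_2$ is defined over $k$ and normalized by ${\bf T}$. So its fixed subalgebra $S=A^{\bf H}$ is stable under $\phi$. Over $\kb$, this subalgebra is the sum of the $3$-dimensional zero weight space and the weight lines of the six short roots orthogonal to the chosen $A_2$. Thus $S=\HH(B,\sigma)$ has dimension $9$. Since $k$ has no quadratic extension, $K=k\times k$. By (A3) and Theorem \ref{planefive}, $h\in\Sigma^5$.\hfill$\Box$

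\section{\bf Four $U$-operators do not suffice}
In this section the characteristic is arbitrary. We use two results.
\begin{enumerate}
\item[(M)] Every field has an extension $F$ over which some torsor under the split adjoint group of type $E_6$ has a Tits algebra of index $27$. Indeed, Merkurjev \cite{Me} shows that the largest possible index is the greatest common divisor of the dimensions of the representations with the given central character. For a nontrivial character in type $E_6$, this number is $27$.
\item[(K)] The Severi-Brauer variety $X$ of a central division $F$-algebra of degree a power of $3$ is $3$-incompressible (Karpenko, see \cite{Ka}). That is, if $k'/F(X)$ is finite of degree prime to $3$, then every $F$-morphism ${\rm Spec}\,k'\rightarrow X$ has dense image.
\end{enumerate}

\noindent
{\bf Proof of Theorem \ref{five}(ii) :} Let $A_s$ be the split Albert algebra over a field $F$ as in (M). Let ${\bf G}={\bf Str}(A_s)/\mathbb{G}_m\subset{\bf PGL}(A_s)$, the split adjoint group of type $E_6$. It has dimension $78$. Let $\Omega$ be the complement of the hypersurface $N=0$ in the projective space $\PP(A_s)$. It has dimension $26$, and ${\bf G}$ is transitive on its geometric points. By (\ref{basic}), the morphism
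$$\pi:\Omega\times\Omega\longrightarrow{\bf G},\qquad\pi(a,b)=U_aU_b^{-1},$$
is equivariant, where ${\bf G}$ acts on itself by conjugation. Let $Y$ be the closure of its image. A general element $a$ generates a $3$-dimensional subalgebra, and $\pi(ac,c)=\pi(a,1)$ for every invertible $c$ in this subalgebra. By equivariance, the general fibre of $\pi$ has dimension at least $2$. Hence $\dim Y\leq50$.

Twist these objects by a ${\bf G}$-torsor $\xi$ as in (M). We obtain a group ${\bf G}'$, a closed subvariety $Y'\subset{\bf G}'$, the Severi-Brauer variety $X$ of a division algebra of degree $27$, an open subset $\Omega'\subset X$, and a morphism $\pi':\Omega'\times\Omega'\rightarrow Y'$. The source of the morphism
$$\Omega'\times\Omega'\times Y'\longrightarrow{\bf G}',\qquad(a,b,y)\mapsto\pi'(a,b)\,y,$$
has dimension at most $102$. So its fibres over a dense open subset of ${\bf G}'$ have dimension at most $102-78=24$. The field $F$ is infinite, so ${\bf G}'(F)$ is dense in ${\bf G}'$. Choose $g\in{\bf G}'(F)$ whose fibre $Z$ has dimension at most $24$.

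Let $k=F(X)$. This field splits the Tits algebra, so $\xi_k$ lifts to a torsor under ${\bf Str}(A_s)$. Twisting $A_s$ by this torsor gives a $k$-vector space with a cubic form, defined up to a scalar. Choose a vector at which the form does not vanish, and scale the form so that its value there is $1$. The resulting pointed cubic form becomes that of an isotope of $A_s$ over a separable closure. It therefore defines an Albert algebra $A$ over $k$. We have $X_k=\PP(A)$ and ${\bf G}'_k={\bf Str}(A)/\mathbb{G}_m$. Moreover $\pi'(a,b)=U_aU_b^{-1}$, computed in $A$, because this operator is the same in all isotopes. By Hilbert's Theorem 90, $g$ is the image of some $\psi\in Str(A)$.

A nonzero element of $A$ of norm zero would give a morphism ${\rm Spec}\,k\rightarrow X$ with image in the complement of $\Omega'$, contrary to (K). So $A$ is a division algebra.

Suppose that $\psi=\lambda U_{a_1}U_{a_2}U_{a_3}U_{a_4}$ over a finite extension $k'/k$ of degree prime to $3$. Then $(a_1,a_2^{-1},\pi'(a_3,a_4^{-1}))$ is a $k'$-point of $Z$. Projection to the first factor gives $F$-morphisms ${\rm Spec}\,k'\rightarrow Z\rightarrow X$. The image of the composite is not dense, since $\dim Z\leq24<26=\dim X$. This contradicts (K).\hfill$\Box$

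\begin{corollary}\label{special}
If $k$ has no proper finite extension of degree prime to $3$, then $w(A)\leq5$ for every Albert division algebra $A$ over $k$. There is such a field with a pure first construction Albert division algebra $A$ for which $w(A)=5$.
\end{corollary}
\begin{proof}
The inequality follows from Theorem \ref{five}(i). For the example, take $k$, $A$ and $\psi$ as in Theorem \ref{five}(ii), in characteristic $0$, and extend scalars to the fixed field of a Sylow pro-$3$ subgroup of $Gal(\kb/k)$. This field is a union of finite extensions of $k$ of degree prime to $3$. So $A$ remains a division algebra, and $\psi$ still requires five $U$-operators. The new field has no quadratic extension, so $A$ becomes a pure first construction over it.
\end{proof}

\section{\bf Concluding Remarks}
The main question left open is whether $w(A)\leq5$ for every Albert division algebra. In characteristic zero, the proof of Theorem \ref{five}(i) enlarges the field three times: to extract a square root in a cubic subfield, to select one of $16$ subsystems of type $A_2$, and to split the centre $K$. Theorem \ref{planefive} makes the third step unnecessary for isotropic elements. In the proof of Theorem \ref{main} all three steps are avoided, at the price of the five (or four) symmetries used to return a cyclic subfield to its place. We do not know whether that price must be paid.

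We have treated only division algebras, as in the conjecture of Tits and Weiss. The hypothesis is used whenever a nonzero solution of a system of equations is declared invertible, and again in Lemma \ref{lift}. Our proofs therefore do not give these bounds for reduced Albert algebras.

\begin{thebibliography}{HKRT}
\bibitem[ACP]{ACP} S. Alsaody, V. Chernousov and A. Pianzola, {\it On the Tits-Weiss conjecture and the Kneser-Tits conjecture for $E^{78}_{7,1}$ and $E^{78}_{8,2}$} (with an appendix by R. M. Weiss), Forum Math. Sigma {\bf 9} (2021), e75.
\bibitem[BL]{BL} E. Bayer-Fluckiger and H. W. Lenstra, Jr., {\it Forms in odd degree extensions and self-dual normal bases}, Amer. J. Math. {\bf 112} (1990), 359--373.
\bibitem[GP]{GP} S. Garibaldi and H. P. Petersson, {\it Outer automorphisms of algebraic groups and a Skolem-Noether theorem for Albert algebras}, Doc. Math. {\bf 21} (2016), 917--954.
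\bibitem[GPR]{GPR} S. Garibaldi, H. P. Petersson and M. L. Racine, {\it Albert algebras over $\mathbb{Z}$ and other rings}, Forum Math. Sigma {\bf 11} (2023); arXiv:2205.09896.
\bibitem[G]{G} P. Gille, {\it Le probl\`eme de Kneser-Tits}, Ast\'erisque {\bf 326} (2009), 39--81.
\bibitem[HKRT]{HKRT} D. Haile, M.-A. Knus, M. Rost and J.-P. Tignol, {\it Algebras of odd degree with involution, trace forms and dihedral extensions}, Israel J. Math. {\bf 96} (1996), 299--340.
\bibitem[J]{J} N. Jacobson, {\it Structure and representations of Jordan algebras}, Amer. Math. Soc. Colloq. Publ. {\bf 39}, 1968.
\bibitem[Ka]{Ka} N. A. Karpenko, {\it Upper motives of algebraic groups and incompressibility of Severi-Brauer varieties}, J. Reine Angew. Math. {\bf 677} (2013), 179--198.
\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, {\it The book of involutions}, Amer. Math. Soc. Colloq. Publ. {\bf 44}, 1998.
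\bibitem[Me]{Me} A. S. Merkurjev, {\it Maximal indexes of Tits algebras}, Doc. Math. {\bf 1} (1996), 229--243.
\bibitem[Th1]{Th1} M. Thakur, {\it Automorphisms of Albert algebras and a conjecture of Tits and Weiss}, arXiv:1008.2919.
\bibitem[Th2]{Th2} M. Thakur, {\it $R$-triviality of some exceptional groups}, arXiv:1704.07811.
\bibitem[Th3]{Th3} M. Thakur, {\it The cyclicity problem for Albert algebras}, Israel J. Math. {\bf 241} (2021); arXiv:1908.02942.
\bibitem[Th4]{Th4} M. Thakur, {\it Albert algebras and the Tits-Weiss conjecture}, Trans. Amer. Math. Soc. {\bf 375} (2022); arXiv:1911.04976.
\bibitem[TW]{TW} J. Tits and R. M. Weiss, {\it Moufang polygons}, Springer Monographs in Mathematics, Springer-Verlag, 2002.
\end{thebibliography}
\end{document}
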